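# Exact rapidity dependence of ridge harmonics in the Color Glass Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine how azimuthal correlations between independently scattered partons depend on their rapidity separation $\Delta\eta$ under fixed-coupling JIMWLK evolution, without the Gaussian approximation. At any $N_c$ and any gluon density, the $p_T^2$-weighted elliptic correlation falls exactly as $e^{-\bar\alpha\Delta\eta}$, and the $p_T^3$-weighted triangular one as $e^{-3\bar\alpha\Delta\eta/2}$. The elliptic law extends to all two-subevent cumulants. At order $1/N_c^2$, I solve the evolution of every harmonic $n\ge2$ at fixed $p_T$, and obtain its decay exponent and scaling function.

## 1. Introduction

The ridge seen in high-multiplicity collisions [1] is an azimuthal correlation that extends over several units of rapidity. In the Color Glass Condensate (CGC), such a correlation arises when two particles probe the same color field. Its range is set by how quickly small-$x$ evolution changes that field.

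The leading-logarithmic framework for this question is JIMWLK evolution between the two rapidities [2]. The calculation [3] reviewed by Marquet [4] replaces this evolution by a Gaussian one, in which newly added color charges are independent of those already present. It gives a correlation nearly flat in $\Delta\eta$. The review stresses that this approximation does not implement the evolution of multi-gluon distributions, and its limits are still being investigated [5].

Progress on the full problem has been mostly numerical. Kovner and Lublinsky found that Balitsky-Kovchegov (BK) evolution erases anisotropies exponentially, with a fitted rate [6]. JIMWLK simulations have followed anisotropies [7] and unequal-rapidity correlators [8]. The three-dimensional study of Schenke, Schlichting and Singh found momentum correlations to be short-ranged [9]. For two particles radiated from the same projectile parton, the dilute limit is given by a BFKL Green's function [10]. We know of no exact decorrelation law at finite density and finite $N_c$.

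We derive such a law for partons that scatter independently off a dense target, the ridge mechanism of [11]. Its exponents are values of the BFKL eigenvalue with conformal spin [12], which also governs the decorrelation of Mueller-Navelet jets [13]. The new point is that, for suitable moments, the non-linear terms drop out identically. This is shown in Section 2. Section 3 treats fixed transverse momenta at order $1/N_c^2$.

## 2. Momentum-weighted harmonics, Gaussian vs JIMWLK evolution

We identify transverse vectors with complex numbers and set $\bar\alpha=\alpha_sN_c/\pi$. The target at rapidity $Y$ is described by Wilson lines $U_x\in SU(N_c)$. In each event, define

$$W_{xy}=U_xU_y^\dagger,\qquad S_{xy}=\frac{{\rm tr}\,W_{xy}}{N_c},\qquad N_{xy}=1-S_{xy}.$$

The Langevin form of JIMWLK evolution [14] gives the Itô equation

$$dS_{xy}=\frac{\bar\alpha\,dY}{2\pi}\int d^2z\,M_{xyz}\,(S_{xz}S_{zy}-S_{xy})+\frac{i\sqrt{\alpha_s}}{\pi N_c}\int d^2z\,(K^j_{x-z}-K^j_{y-z})\,{\rm tr}\,(C_{xyz}\,d\xi^j_z).\tag{1}$$

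Here $K^j_u=u^j/|u|^2$, $M_{xyz}=|K_{x-z}-K_{y-z}|^2$ and $C_{xyz}=[W_{xz},W_{zy}]$. The components of $d\xi^j_z=d\xi^{ja}_zt^a$ are independent white noises. The drift is Balitsky's equation [15]. The noise term follows by inserting into the trace the first-order variation

$$\delta U_x=\frac{i\sqrt{\alpha_s}}{\pi}\int d^2z\,K^j_{x-z}\left(d\xi^j_z\,U_x-U_xU_z^\dagger\, d\xi^j_z\,U_z\right).$$

We write $\lesssim$ for an inequality up to a constant, and let $d_{xy}=|U_x-U_y|$ in the Hilbert-Schmidt norm. Expanding each $W$ about the identity and using $\det W=1$ gives

$$|N_{xy}|\lesssim d_{xy}^2,\qquad |{\rm Im}\,N_{xy}|\lesssim d_{xy}^3,\qquad |N_{xy}-N_{x'y}|\lesssim d_{xx'}(d_{xy}+d_{x'y}),\tag{2}$$

$$|S_{xz}S_{zy}-S_{xy}|+|C_{xyz}|\lesssim d_{xz}d_{zy},\qquad |C_{xyz}|\lesssim d_{xy}\min(d_{xz},d_{zy}).\tag{3}$$

The last bound uses $[A,AB]=A[A,B]$ and $[AB,B]=[A,B]B$.

We consider solutions that obey color transparency in the form

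$$\|d_{xy}\|_p\equiv\langle d_{xy}^p\rangle^{1/p}\lesssim|x-y|^\beta\qquad\text{for all }\beta<1,\ p<\infty,\tag{4}$$

uniformly in position and on bounded rapidity intervals. This holds in the infrared-regulated McLerran-Venugopalan model, and the evolution propagates it. Indeed, $d_{xy}^2=2N_c\,{\rm Re}\,N_{xy}$, so (1) and (3) give

$$\partial_Y\langle d_{xy}^{2p}\rangle\lesssim\int d^2z\,M_{xyz}\,\langle d_{xy}^{2p-2}d_{xz}d_{zy}\rangle .$$

Since $\int d^2z\,M_{xyz}|x-z|^\beta|z-y|^\beta\propto|x-y|^{2\beta}$, the constant in (4) grows at most exponentially. We take the existence of the solution for granted. In this section the target need not be homogeneous, isotropic or Gaussian.

A quark in a Gaussian wave packet leaves a given event with the spectrum [11]

$$P(k)=\int\frac{d^2r}{(2\pi)^2}\,e^{-ik\cdot r-|r|^2/4B}\,[1-N_T(r)],\qquad N_T(r)=\int d^2b\,T(b)\,N_{b+r/2,\,b-r/2},$$

where $T(b)=e^{-|b|^2/B}/\pi B$. Multi-parton spectra are averages of products of such factors, each taken at its own rapidity along one Langevin trajectory. A parton more forward by $\Delta\eta$ probes the target at $Y+\Delta\eta$.

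Our observables are the flow vectors

$$V_n=\int d^2k\,|k|^n e^{-in\phi_k}P(k).$$

We integrate over the angle first, and define the radial integral as the limit $\gamma\uparrow n/2$ with weight $|k|^{2\gamma}$. This agrees with the ordinary integral whenever the latter converges absolutely. For smooth fields, $V_2=(4/N_c)\int d^2b\,T\,{\rm tr}(\partial U\partial U^\dagger)$, with $\partial=(\partial_1-i\partial_2)/2$.

### 2.1 The exact decorrelation law

**Theorem 1.** *Assume (4). Let $O$ be any observable with finite moments that is determined by the evolution up to $Y$.*

*(a) If the limit defining $V_2$ exists in every $L^p$ at the initial rapidity, it exists at all later ones, and*

$$dV_2=-\bar\alpha V_2\,dY+\int d^2z\,{\rm tr}\,(a_z\,d\xi^+_z),\qquad \xi^\pm=\xi^1\pm i\xi^2,\tag{5}$$

*for a field-dependent, square-integrable $a_z$. Consequently, for all $m$ and all $\Delta\eta_j\ge0$,*

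$$\Big\langle O\prod_{j=1}^mV_2(Y+\Delta\eta_j)\Big\rangle=e^{-\bar\alpha\sum_j\Delta\eta_j}\,\big\langle O\,V_2(Y)^m\big\rangle .\tag{6}$$

*(b) With the limit $\gamma\uparrow3/2$ taken after averaging,*

$$\langle O\,V_3(Y+\Delta\eta)\rangle=e^{-3\bar\alpha\Delta\eta/2}\,\langle O\,V_3(Y)\rangle\tag{7}$$

*whenever the right-hand side exists.*

The reference $O$ can be an azimuthal harmonic of the backward particle in any $p_T$ bin, and can include an event selection made on that side. The law also holds for gluons. Their dipole amplitude is $(C_A/2C_F)(2\,{\rm Re}\,N-|N|^2)$, so their $V_2$ is $C_A/C_F$ times that of quarks and their $V_3$ vanishes. A collinear fragmentation function only multiplies $V_n$ by one of its moments.

Equation (6) fixes all cumulants with $m$ partons on each side of a rapidity gap. Every term of their expansion in moments carries the same factor, so

$$c_2\{2m\}(\Delta\eta)=e^{-m\bar\alpha\Delta\eta}\,c_2\{2m\}(0).$$

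Their signs, and ratios such as $v_2\{4\}/v_2\{2\}$, are therefore independent of the gap.

The Gaussian approximation misses this decay entirely. Averaging over an independent, homogeneous and isotropic layer of charges multiplies $S_{xy}$ by a function of $|x-y|$ equal to $1-\mathcal O(|x-y|^{2\beta})$. By Eq. (14) below, this leaves $V_2$ and $V_3$ unchanged. The exponentials in (6) and (7) are then replaced by 1.

### 2.2 Non-linear terms at short distances

Fix $3/4<\beta<1$ and set $\sigma=4\beta-2>1$. We use the following standard fact about almost additive functions [16].

**Lemma.** *Let $F$ be a bounded function on $|r|\le1$ with values in a Banach space. If $\|F(r+r')-F(r)-F(r')\|\lesssim\varepsilon^\sigma$ for $\varepsilon=|r|+|r'|\le1$, then $F(r)=ar+a'\bar r+\mathcal O(|r|^\sigma)$.*

Indeed, consecutive terms of the sequence $2^jF(2^{-j}r)$ differ by $\mathcal O(2^{j(1-\sigma)}|r|^\sigma)$. The limit therefore exists and lies within $\mathcal O(|r|^\sigma)$ of $F$. It is additive and bounded, hence real-linear.

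Now integrate the drift in (1) against $T(b)$, with $r=x-y$, $u=x-z$ and $v=z-y$. Shifting $b$ to the midpoint of each daughter dipole, the drift of $N_T$ becomes

$$\bar\alpha\Big[\hat\chi N_T+\frac{|r|^2}{2\pi}\,G(r)\Big],\qquad \hat\chi N_T=\int\frac{d^2u}{2\pi}\frac{|r|^2}{|u|^2|v|^2}\,[N_T(u)+N_T(v)-N_T(r)].\tag{8}$$

The first term is the forward BFKL kernel. The second is $G(r)=\int d^2u\,g(u,r-u)$, where

$$g(u,v)=\int d^2c\,\Big[\kappa(c,v)\,\frac{N_{c+u/2,\,c-u/2}}{|u|^2}-T\Big(c+\frac{u-v}2\Big)\frac{N_{c+u,\,c}}{|u|^2}\,\frac{N_{c,\,c-v}}{|v|^2}\Big],$$

$$\kappa(c,v)=\frac{T(c+v/2)+T(c-v/2)-2T(c)}{|v|^2}.$$

Thus $G$ contains all saturation effects and all effects of the finite projectile size.

Let $f(u)$ be any of the three factors $N/|u|^2$, measured in the norm $\sup_c\|\cdot\|_{2p}$. Equations (2) and (4) give, for $|h|\le1$,

$$\|f(u)\|\lesssim\frac{\min(1,|u|)^{2\beta}}{|u|^2},\qquad \|f(u+h)-f(u)\|\lesssim\frac{|h|^\beta\min(1,|u|)^\beta}{|u|^2}\quad(|u|>2|h|).\tag{9}$$

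By Taylor's formula, $\kappa$ obeys the same bounds in the norm of $L^1(d^2c)$. Using the first bound for $|u|<2|h|$ and the second elsewhere,

$$\int d^2u\,\|f(u)\|^2\lesssim1,\qquad\int d^2u\,\|f(u+h)-f(u)\|^2\lesssim|h|^{\sigma}.\tag{10}$$

A shift of the integration variable puts one difference on each argument of $g$:

$$G(r+r')-G(r)-G(r')+G(0)=\int d^2u\,\big[g(u+r,r'-u)-g(u+r,-u)-g(u,r'-u)+g(u,-u)\big].$$

We expand this mixed difference by the product rule and apply the Cauchy-Schwarz inequality. By (10), a difference acting on $f$ or $\kappa$ costs $\varepsilon^{\sigma/2}$. A difference acting on $T$ costs $\varepsilon$, which is smaller. The result is $\mathcal O(\varepsilon^\sigma)$ in $L^p$.

The lemma then applies to $G(r)-G(0)$. Constant and linear functions have no angular harmonics $n\ge2$, so

$$\Big\|\int d\phi_r\,e^{-in\phi_r}\,|r|^2G(r)\Big\|_p\lesssim|r|^{4\beta}\qquad(n\ge2,\ |r|\le1).\tag{11}$$

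At large $|r|$, (9) gives $|r|^2\|G\|_p\lesssim\ln|r|$.

### 2.3 The noise at short distances

In complex notation, $K^j_u\xi^j=\frac12(\xi^+/u+\xi^-/\bar u)$. The noise term of $dN_T$ is therefore

$$\frac{i\sqrt{\alpha_s}}{2\pi N_c}\int d^2z\,{\rm tr}\,\big[r\,A_+(r,z)\,d\xi_z^++\bar r\,A_-(r,z)\,d\xi_z^-\big].\tag{12}$$

Here

$$A_+=\int d^2b\;\omega_{xy}\,C_{xyz},\qquad\omega_{xy}=\frac{T((x+y)/2)}{(x-z)(y-z)},$$

and $A_-$ has $\bar\omega$ in place of $\omega$. We measure both in the norm $(\int d^2z\,\|A_\pm\|_p^2)^{1/2}$. By (3), they are bounded for $|r|\le1$, and $|r|\,\|A_\pm\|\lesssim\sqrt{\ln|r|}$ at large $|r|$.

To apply the lemma, set $x=w+r$ and $y=w-r'$. Then $A_+(r+r')-A_+(r)-A_+(r')$ equals

$$\int d^2w\,\big[\omega_{xy}(C_{xyz}-C_{xwz}-C_{wyz})+(\omega_{xy}-\omega_{xw})C_{xwz}+(\omega_{xy}-\omega_{wy})C_{wyz}\big].$$

The first bracket is $\mathcal O(\varepsilon^{2\beta})$, by the identity

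$$C_{xyz}-C_{xwz}-C_{wyz}=(W_{xw}-1)(W_{wy}-1)-U_z(U_y^\dagger U_w-1)(U_w^\dagger U_x-1)U_z^\dagger .$$

Let $\ell=|w-z|$, and let $\tilde T(w)$ be a Gaussian that bounds $T$ and $|\nabla T|$ within unit distance of $w$. For $\ell>2\varepsilon$, the last bound in (3) shows that the integrand is at most a constant times

$$\tilde T(w)\,\big[\varepsilon^{2\beta}\ell^{-2}+\varepsilon^{1+\beta}\min(1,\ell)^\beta(\ell^{-2}+\ell^{-3})\big].$$

For $\ell<2\varepsilon$ we bound the three original integrals separately. Each has an integrand of the form $\tilde T\,(|x-z||y-z|)^{\beta-1}$ and contributes $\varepsilon^{2\beta}\tilde T$.

The total is $\mathcal O(\varepsilon^{2\beta}\ln(2/\varepsilon))/(1+|z|^2)$. Since $2\beta>\sigma$, its norm is $\mathcal O(\varepsilon^\sigma)$. The same estimate holds for $A_-$, and the lemma gives

$$rA_+=r^2a_++r\bar r\,a_+'+\mathcal O(|r|^{1+\sigma}),\qquad\bar rA_-=r\bar r\,a_-+\bar r^2a_-'+\mathcal O(|r|^{1+\sigma}).\tag{13}$$

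At order $|r|^2$, only $r^2a_+$ belongs to the harmonic $e^{2i\phi_r}$, and it multiplies $d\xi^+$ alone.

### 2.4 From the dipole to the flow vectors

Define the Mellin transform

$$X_n(\gamma)=\int\frac{d^2r}{2\pi}\,|r|^{-2-2\gamma}e^{-in\phi_r}N_T(r).$$

By (2) and (4), $X_2$ converges for $0<\gamma<1$. Since $N_T(-r)=N_T(r)^*$, odd harmonics involve only ${\rm Im}\,N_T$, so $X_3$ converges for $0<\gamma<3/2$.

The Bessel integral

$$\int_0^\infty ds\,s^{-1-2\gamma}J_n(s)=2^{-1-2\gamma}\,\frac{\Gamma(n/2-\gamma)}{\Gamma(n/2+\gamma+1)}$$

relates $X_n$ to the $|k|^{2\gamma}$ moment of $P$, and gives

$$V_n=-(-2i)^n\,n!\,\lim_{\gamma\uparrow n/2}(n-2\gamma)X_n(\gamma).\tag{14}$$

The factor $e^{-|r|^2/4B}$ changes these harmonics by $\mathcal O(|r|^{2+2\beta})$, and so does not affect the limit for $n=2,3$.

The operator $\hat\chi$ multiplies $X_n$ by the BFKL eigenvalue [12]

$$\chi(n,\gamma)=2\psi(1)-\psi(\gamma+n/2)-\psi(1-\gamma+n/2).$$

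At $\gamma=n/2$ this equals $-H_{n-1}$, where $H_{n-1}=\sum_{j=1}^{n-1}1/j$. For $0<\gamma<1$, Eqs. (8) and (12) integrate to

$$X_n(Y+\Delta\eta)=e^{\bar\alpha\chi\Delta\eta}X_n(Y)+\int_Y^{Y+\Delta\eta}e^{\bar\alpha\chi(Y+\Delta\eta-Y')}\,\big[\bar\alpha R_n\,dY'+dZ_n\big],\tag{15}$$

where $R_n(\gamma)$ and $dZ_n(\gamma)$ are the Mellin transforms of $|r|^2G/2\pi$ and of (12). By (11), $R_n$ is analytic for $0<{\rm Re}\,\gamma<2\beta$. This strip contains both $\gamma=1$ and $\gamma=3/2$.

For $n=2$, multiply (15) by $2-2\gamma$ and let $\gamma\uparrow1$. The term $R_2$ disappears. By (13) and the Burkholder-Davis-Gundy inequality, the stochastic integral converges in every $L^p$, and only $a_+\,d\xi^+$ survives. This proves (5), with $a_z\propto a_+(z)$.

The noise $\xi^+$ has zero covariance with itself, so $e^{\bar\alpha Y}V_2$ is a conformal martingale [17]. By Itô's formula, any product of copies of it, stopped at different rapidities, is again a martingale. This proves (6).

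For $n=3$, multiply (15) by $O$ and average, which removes the stochastic integral. The remaining terms are analytic for $0<\gamma<3/2$, so the identity extends to that range. Multiplying by $3-2\gamma$ and taking the limit removes $R_3$ and gives (7). This completes the proof of Theorem 1.

The argument stops at $n=4$, where the non-linear term has the same scaling as the moment.

## 3. Harmonics at fixed transverse momentum

Let us now take a homogeneous, isotropic target and a projectile much larger than its correlation length. We work to first order in $1/N_c^2$, with the usual counting in which third cumulants of single traces are of order $1/N_c^4$.

Let $O$ be a single-trace observable at $Y$, and let $\langle O;\cdot\rangle$ denote covariance with it. Then $\int d^2b\,\langle O;S_{b+r/2,\,b-r/2}\rangle$ obeys the BK equation linearized about $\langle S\rangle$. Its Fourier transform $\delta P(k)$ is the correlated spectrum of the forward quark, up to an area factor.

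With $\tau=\bar\alpha\Delta\eta$ and $t=\ln|k|^2$, define

$$\Omega_n(t,\tau)=\int d^2q\,e^{-in\phi_q}\,\min\big(|q|,|k|^2/|q|\big)^n\,\delta P(q).$$

This is the flow vector with its weight cut off at $|q|=|k|$. We assume that the $n$-th moment of the $n$-th harmonic converges absolutely at $\tau=0$. Then $\Omega_n(t,0)$ is bounded, and tends to that moment, denoted $\Omega_n^0$, as $t\to\infty$.

### 3.1 Solution at order $1/N_c^2$

The transform

$$\mathcal N(k)=\int\frac{d^2r}{2\pi|r|^2}\,e^{-ik\cdot r}\langle N(r)\rangle$$

turns the BK equation into $\partial_\tau\mathcal N=\hat\chi\mathcal N-\mathcal N^2$ [15]. The non-linear term is local in the vector $k$, so this form also holds for anisotropic perturbations:

$$\partial_\tau\delta\mathcal N=\hat\chi\,\delta\mathcal N-2\mathcal N\,\delta\mathcal N.\tag{16}$$

Here $\hat\chi$ multiplies $|k|^{-2\gamma}e^{in\phi_k}$ by $\chi(n,\gamma)$.

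The definition gives $\nabla^2\mathcal N=2\pi[\langle P\rangle-\delta^2(k)]$ and $\nabla^2\delta\mathcal N=2\pi\,\delta P$. The first relation implies

$$\mathcal N(k)=\int_{|q|>|k|}d^2q\,\langle P(q)\rangle\ln\frac{|q|}{|k|}\ge0 .$$

The second, with the multipole expansion of $\ln|k-q|$, shows that the $n$-th harmonic of $\delta\mathcal N$ is $-\Omega_n/(2n|k|^n)$.

The integral representation of the digamma function gives

$$\chi(n,n/2+a)=-H_{n-1}+\int_0^\infty\frac{ds}{1-e^{-s}}\,\big[e^{-ns}(e^{-as}-1)+e^{-s}(e^{as}-1)\big].$$

Acting on $\Omega_n$, the kernel is therefore $-H_{n-1}$ plus the generator of a random walk $\Lambda_\tau$ in $t$. The walk jumps by $+s$ at rate $e^{-ns}ds/(1-e^{-s})$, and by $-s$ at rate $e^{-s}ds/(1-e^{-s})$. Its mean velocity is

$$\psi'(n)-\psi'(1)=-\sum_{j=1}^{n-1}j^{-2}>-\pi^2/6 .$$

A priori $\delta\mathcal N$ has bounded harmonics, so $\Omega_n=\mathcal O(e^{nt/2})$. The walk has exponential moments of this order, and $\mathcal N\ge0$. The Feynman-Kac formula thus applies to (16):

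$$\Omega_n(t,\tau)=e^{-H_{n-1}\tau}\;\mathbb E\Big[\Omega_n(t+\Lambda_\tau,0)\,\exp\Big(-2\int_0^\tau ds\,\mathcal N(t+\Lambda_s,\tau-s)\Big)\Big].\tag{17}$$

The last factor is at most 1, and tends to 1 as $t\to\infty$. Hence, for every $n\ge2$ and every separation,

$$\sup_t|\Omega_n(t,\tau)|\le e^{-H_{n-1}\tau}\sup_t|\Omega_n(t,0)|,\qquad\Omega_n(\infty,\tau)=e^{-H_{n-1}\tau}\,\Omega_n^0.\tag{18}$$

At this order in $1/N_c^2$, the two-particle law of Theorem 1 thus extends to all harmonics.

### 3.2 Large separations and geometric scaling

We use as an input the standard traveling-wave asymptotics of the BK equation, for initial conditions steeper than $|k|^{-2\gamma_c}$ [18]:

$$t_s(\tau)\equiv\ln Q_s^2=\lambda\tau-\frac3{2\gamma_c}\ln\tau+{\rm const}+o(1),\qquad\gamma_c\simeq0.6275,\quad\lambda\simeq4.883 .$$

Moreover, $\mathcal N(t_s+\zeta,\tau)\to\Phi(\zeta)$ locally uniformly. For $\zeta\ge0$, one has $\mathcal N(t_s+\zeta,\tau)\lesssim e^{-\gamma'\zeta}$ uniformly in $\tau$, for some $\gamma'>0$.

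**Theorem 2.** *Under these conditions, for every $n\ge2$,*

$$\lim_{\tau\to\infty}e^{H_{n-1}\tau}\,\Omega_n(t_s+\zeta,\tau)=\Omega_n^0\,F_n(\zeta),\qquad F_n(\zeta)=\mathbb E\exp\Big(-2\int_0^\infty ds\,\Phi(\zeta+\Lambda_s+\lambda s)\Big),\tag{19}$$

*with $0<F_n<1$ and $F_n(+\infty)=1$.*

To prove this, note that the position of the walker in (17) relative to the front is

$$\zeta_s=\zeta+\Lambda_s+t_s(\tau)-t_s(\tau-s).$$

At fixed $s$, it tends to $\zeta+\Lambda_s+\lambda s$. For $0\le s\le\tau$ we have $t_s(\tau)-t_s(\tau-s)\ge4s-{\rm const}$.

Since $4>\pi^2/6$, the law of large numbers shows that, on almost every path, $\zeta_s\ge2s$ for all large $s$, uniformly in $\tau$. The tail of the integral in (17) is then bounded by a constant times $\int ds\,e^{-2\gamma's}$. The integral therefore converges to the one in (19), which is finite and positive, and which vanishes as $\zeta\to\infty$.

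The endpoint $t_s+\zeta+\Lambda_\tau$ goes to $+\infty$, so the prefactor in (17) tends to $\Omega_n^0$. Dominated convergence completes the proof.

Consider finally a smooth momentum bin $f(|k|/Q_s)$, compactly supported away from zero, with $Q_s$ taken at the forward rapidity. Using $\delta P=\nabla^2\delta\mathcal N/2\pi$ and integrating by parts,

$$\int d^2k\,f\,e^{-in\phi_k}\,\delta P=\frac{e^{-H_{n-1}\bar\alpha\Delta\eta}}{Q_s^n}\,\big[\Omega_n^0\,I_n[f]+o(1)\big],\tag{20}$$

$$I_n[f]=-\frac1{2n}\int_0^\infty d\rho\,\rho^{1-n}\Big(f''+\frac{f'}\rho-\frac{n^2f}{\rho^2}\Big)F_n(\ln\rho^2).$$

This functional vanishes identically only if $F_n=a+b\rho^{2n}$. That is impossible, because $F_n$ is bounded and not constant.

For a generic bin and $\Omega_n^0\ne0$, the $n$-th harmonic at $p_T\sim Q_s$ thus decays as

$$\Delta\eta^{\,3n/4\gamma_c}\,\exp\big[-(H_{n-1}+n\lambda/2)\,\bar\alpha\,\Delta\eta\big].$$

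The coefficient of $\bar\alpha\Delta\eta$ is about $5.9$, $8.8$ and $11.6$ for $n=2,3,4$. The backward particle enters only through the number $\Omega_n^0$, so the $p_T$ shape is universal.

## 4. Conclusions

For independently scattered partons, the rapidity dependence of the lowest weighted ridge harmonics follows from JIMWLK evolution with no closure approximation. Their decay rates are $\bar\alpha$ and $3\bar\alpha/2$, whatever the density, geometry and initial correlations of the target, while the Gaussian treatment gives zero. The ratio $3/2$ and the gap independence of $v_2\{4\}/v_2\{2\}$ are parameter-free tests of this mechanism. At order $1/N_c^2$, Eq. (20) supplies exponents for the kind of fast loss of anisotropy previously seen numerically [6,9].

These results are leading-logarithmic and at fixed coupling. They do not include Pomeron loops, correlations within the projectile, or final-state flow. Mid-rapidity gluon production in the collision of two dense systems involves further correlators and is not solved here.
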